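\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\surf}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\con}{\mathbf{s}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\symm}{\mathbf{S}_d}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Fuchsian system for Hurwitz Frobenius manifolds:\\
a short proof of completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Korotkin and Shramchenko expressed a fundamental solution
of the Fuchsian system of a Hurwitz Frobenius manifold through relative
periods of meromorphic differentials. They proved that the solution is
non-degenerate by a double induction on degenerating coverings. We replace
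this induction by one observation: a linear relation between the periods
produces a holomorphic differential with zero $a$-periods. The argument
works on a single Riemann surface, for any genus and any ramification over
infinity. We also give short derivations of the differential equations and
of the monodromy group.

\tableofcontents

\section{Introduction}

A semisimple Frobenius manifold with canonical coordinates
$\lambda_1,\dots,\lambda_N$ determines a Fuchsian system together with its
isomonodromic deformation \cite{D1,D2}:
\begin{align}
\frac{\partial\Phi}{\partial\lambda}
 &=-\sum_{j=1}^N\frac{E_j(V+qI)}{\lambda-\lambda_j}\,\Phi ,\label{ls1}\\
\frac{\partial\Phi}{\partial\lambda_k}
 &=\left(\frac{E_k(V+qI)}{\lambda-\lambda_k}+[\Gamma,E_k]\right)\Phi ,
 \qquad k=1,\dots,N.\label{ls2}
\end{align}
Here $q$ is a constant, $E_j$ is the $j$th diagonal matrix unit, $\Gamma$
is the matrix of rotation coefficients, with zero diagonal, and
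$V=[\Gamma,U]$ with $U=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$.

Dubrovin \cite{D1} constructed Frobenius structures on Hurwitz spaces,
whose points are meromorphic functions $f$ on compact Riemann surfaces
$\surf$. In this case the $\lambda_j$ are the values of $f$ at its critical
points $P_j$, and $\Gamma$ is expressed through the canonical
bidifferential $W$ of $\surf$ \cite{KK}. The associated system with an
irregular singularity was solved by Shramchenko \cite{Sh2}. The system
(\ref{ls1}), (\ref{ls2}) with $q=-1/2$ was solved by Korotkin and
Shramchenko \cite{KS}. Their main theorem \cite[Theorems 1 and 2]{KS} says
that the vectors with components
\begin{equation}\label{intro}
\Phi^{(\con)}_j(\lambda)=\int_{\con}\bigl(\lambda-f(P)\bigr)\,W(P,P_j)
\end{equation}
form a basis of solutions when $\con$ runs over a basis of
$H_1(\surf\setminus f^{-1}(\infty);f^{-1}(\lambda))$.

The hard part of this theorem is completeness, that is, the linear
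independence of these vectors. The proof in \cite[Appendix B]{KS} brings
the covering to Clebsch's normal form, using the connectedness of the
Hurwitz space and the transformation law of $\Phi$ under a change of
homology basis. It then runs one induction on the genus and another on the
number of sheets, each based on asymptotics of $W$ on a degenerating
surface. It is written out for functions with simple poles; for multiple
poles a further induction is indicated.

Our aim is a proof that needs none of this. If a combination $\omega$ of
the differentials $W(\cdot,P_j)$ gives a relation between the periods
(\ref{intro}), then $(\lambda-f)\omega=\dd h$ for a meromorphic function
$h$ vanishing on $f^{-1}(\lambda)$. The differential
$h\,\dd f/(\lambda-f)^2$ turns out to be holomorphic with zero
$a$-periods. Hence it vanishes, and so does $\omega$. The differential
equations follow from the same uniqueness principle and an integration by
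parts. No statement of \cite{KS} is used in the proofs.

Let us indicate what is taken from earlier work. Formula (\ref{intro}) and
the theorems are due to \cite{KS}; what we add is the proof of completeness
and a shorter route to the remaining statements. Lemma \ref{lem} below says
that the vector $W(\cdot,P_j)/\dd f$ solves the system with $q=3/2$, a fact
noted in \cite[Section 3.2.2]{KS}. We prove it by the usual comparison of
principal parts, as is done for the Rauch formulas; see \cite{R,D1,KK} and
the review \cite{DNOPS}. Section \ref{sec:mon} is an application of
Picard--Lefschetz theory \cite{AGV}. Milanov \cite[Section 7.1]{M}
describes periods of Frobenius structures on Hurwitz spaces by means of the
same relative homology groups. There are also general criteria, in terms of
the spectrum of $V$, for the independence of the singular solutions of
systems like (\ref{ls1}) \cite{BJL,G}. We need neither these criteria nor
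the spectrum.

Section \ref{sec:sys} fixes the notation. The main theorem is proved in
Section \ref{sec:sol}, the monodromy group is found in Section
\ref{sec:mon}, and Section \ref{sec:rem} records two extensions.

\section{The Fuchsian system on a Hurwitz space}\label{sec:sys}

Let $\surf$ be a compact connected Riemann surface of genus $g$, and $f$ a
meromorphic function on $\surf$ of degree $d\ge2$, with poles
$\infty^{(1)},\dots,\infty^{(m)}$ of arbitrary orders $k_1,\dots,k_m$. Put
$\surf^\circ=\surf\setminus f^{-1}(\infty)$. We assume that the zeros
$P_1,\dots,P_N$ of $\dd f$ are simple, so that $N=2g+d+m-2$, and that the
values $\lambda_j=f(P_j)$ are distinct. These values are local coordinates
on the Hurwitz space. Near $P_j$ we use the local parameter
$x_j=\sqrt{f-\lambda_j}$, with either sign.

Fix a canonical homology basis on $\surf$. We use two classical facts
(see \cite{Fay}).
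\begin{itemize}
\item[(A)] A holomorphic differential with zero $a$-periods is zero. Hence
two meromorphic differentials with zero $a$-periods and the same principal
parts are equal.
\item[(B)] There is a unique symmetric bidifferential $W(P,Q)$ with zero
$a$-periods which is holomorphic off the diagonal and differs from
$\dd x(P)\,\dd x(Q)/(x(P)-x(Q))^2$ by a holomorphic term in any local
parameter $x$. It depends holomorphically on $\lambda_1,\dots,\lambda_N$.
\end{itemize}
Define
\[
W_j(P)=W(P,P_j)=\frac{W(P,Q)}{\dd x_j(Q)}\Big|_{Q=P_j},\qquad
\Gamma_{jk}=\frac12\,\frac{W_j}{\dd x_k}\Big|_{P_k}\quad(j\ne k),\qquad
\Gamma_{jj}=0 .
\]
Thus $W_j$ has zero $a$-periods and a single pole, at $P_j$, where
$W_j=(x_j^{-2}+O(1))\,\dd x_j$. The entries of $V$ are
$V_{jk}=(\lambda_k-\lambda_j)\Gamma_{jk}$.

Since $\sum_jE_j/(\lambda-\lambda_j)=(\lambda-U)^{-1}$, the system
(\ref{ls1}), (\ref{ls2}) with $q=-1/2$ is equivalent to
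\begin{equation}\label{sys}
(\lambda-U)\,\partial_\lambda\Phi=\bigl(\tfrac12-V\bigr)\Phi,\qquad
\partial_{\lambda_k}\Phi=[\Gamma,E_k]\,\Phi-E_k\,\partial_\lambda\Phi .
\end{equation}

\section{Solution to the Fuchsian system}\label{sec:sol}

\subsection{Preliminaries}

Put $u_j=W_j/\dd f$, and let $\bW$ and $\bu$ be the columns with entries
$W_j$ and $u_j$. Derivatives in $\lambda_k$ are taken at a fixed value of
$f$.

\begin{lemma}\label{lem}
The following identities hold on $\surf$:
\begin{equation}\label{ids}
\dd\bigl((f-U)\bu\bigr)=-\bigl(V+\tfrac12\bigr)\bW,\qquad
\partial_{\lambda_k}\bW=[\Gamma,E_k]\,\bW-E_k\,\dd\bu .
\end{equation}
\end{lemma}
{\it Proof.} All terms have zero $a$-periods, so by (A) it suffices to
compare principal parts. The functions $u_j$ and $fu_j$ vanish at the poles
of $f$. Their only poles are at the points $P_l$, where
$\dd f=2x_l\,\dd x_l$ gives
\[
u_j=\frac1{2x_j^3}+O(x_j^{-1})\ \text{ at }P_j,\qquad
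u_j=\frac{\Gamma_{jl}}{x_l}+O(1)\ \text{ at }P_l,\quad l\neq j.
\]
So $(f-\lambda_j)u_j$ has principal part $(V_{jl}+\frac12\delta_{jl})/x_l$
at each $P_l$. As $\dd(1/x_l)$ and $-W_l$ have the same principal part, the
first identity follows.

Away from the points $P_l$, a local parameter is given by $f$ or by
$f^{-1/k_i}$, so $\partial_{\lambda_k}W_j$ is holomorphic there. Near $P_l$
write $W_j=\dd F$, where $F+\delta_{jl}/x_l$ is holomorphic in
$x_l,\lambda_1,\dots,\lambda_N$. Since $x_l$ is a function of
$f-\lambda_l$, and $\dd F/\dd f=u_j$, the chain rule gives
\[
\partial_{\lambda_k}F=-\delta_{kl}\,u_j+\text{holomorphic}.
\]
Hence $\partial_{\lambda_k}W_j$ has a pole only at $P_k$, with the
principal part of $-\dd u_j$. For $j\ne k$ this gives
$\partial_{\lambda_k}W_j=\Gamma_{jk}W_k$. For $j=k$ the sum
$\partial_{\lambda_k}W_k+\dd u_k$ is regular at $P_k$ and has the principal
parts of $\dd u_k$ at the other $P_l$, so it equals
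$-\sum_l\Gamma_{kl}W_l$. These are the components of the second identity.
$\Box$

\subsection{Construction of a solution for $q=-1/2$}

For $\lambda\in\C\setminus\{\lambda_1,\dots,\lambda_N\}$ let
$H=H_1(\surf^\circ;f^{-1}(\lambda))$, with integer coefficients. There is
an exact sequence
\begin{equation}\label{seq}
0\longrightarrow K\longrightarrow H\stackrel{\partial}{\longrightarrow}
\Lambda\longrightarrow0,
\end{equation}
where $K=H_1(\surf^\circ)$ and $\Lambda$ is the lattice of divisors of
degree zero supported on $f^{-1}(\lambda)$. Therefore $H$ is free of rank
$(2g+m-1)+(d-1)=N$. For $\con\in H$ put
\begin{equation}\label{Phi}
\Phi^{(\con)}(\lambda)=\int_{\con}(\lambda-f)\,\bW ,
\end{equation}
the contour being chosen to avoid the points $P_j$. The integral depends
only on the class $\con$, because
\[
(\lambda-f)W_j=(\lambda-\lambda_j-x_j^2)\,(x_j^{-2}+O(1))\,\dd x_j
\]
has no residue at $P_j$. When $\lambda$ and the $\lambda_k$ vary, the
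contour is deformed continuously.

\begin{theorem}\label{thm1}
For every $\con\in H$ the vector $\Phi^{(\con)}$ satisfies
{\rm(\ref{ls1})} and {\rm(\ref{ls2})} with $q=-1/2$.
\end{theorem}
{\it Proof.} Write $\Phi=\Phi^{(\con)}$. The factor $\lambda-f$ vanishes at
the endpoints of $\con$. Consequently
\[
\partial_\lambda\Phi=\int_\con\bW,\qquad
\partial_{\lambda_k}\Phi=\int_\con(\lambda-f)\,\partial_{\lambda_k}\bW,
\qquad \int_\con(\lambda-f)\,\dd v=\int_\con v\,\dd f
\]
for any meromorphic function $v$ regular on the contour. Multiply the
identities (\ref{ids}) by $\lambda-f$ and integrate over $\con$. Since
$\bu\,\dd f=\bW$, we obtain
\begin{align*}
-\bigl(V+\tfrac12\bigr)\Phi&=\int_\con(f-U)\bW
 =(\lambda-U)\,\partial_\lambda\Phi-\Phi,\\
\partial_{\lambda_k}\Phi&=[\Gamma,E_k]\,\Phi-E_k\,\partial_\lambda\Phi .
\end{align*}
This is (\ref{sys}). $\Box$

\subsection{Completeness of the set of solutions}

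\begin{theorem}\label{thm2}
Let $\con_1,\dots,\con_N$ be any basis of $H$. The matrix
$\Phi=(\Phi^{(\con_1)},\dots,\Phi^{(\con_N)})$ is invertible for every
$\lambda\in\C\setminus\{\lambda_1,\dots,\lambda_N\}$, and so is a
fundamental solution of {\rm(\ref{ls1})}, {\rm(\ref{ls2})} with $q=-1/2$.
Moreover,
\begin{equation}\label{det}
\det\Phi=C\prod_{j=1}^N(\lambda-\lambda_j)^{1/2},
\end{equation}
where $C\ne0$ is independent of $\lambda,\lambda_1,\dots,\lambda_N$.
\end{theorem}
{\it Proof.} Fix $\lambda$, and suppose that the combination of the rows of
$\Phi(\lambda)$ with coefficients $c_1,\dots,c_N$ vanishes. For
$\omega=\sum_jc_jW_j$ this means that
\[
\int_\con(\lambda-f)\,\omega=0\qquad\text{for all }\con\in H .
\]
Taking closed contours, including those around the poles of $f$, we see
that $(\lambda-f)\omega$ has no periods and no residues. So it equals
$\dd h$ for a meromorphic function $h$ on $\surf$. Taking paths between
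points of $f^{-1}(\lambda)$, we see that $h$ has the same value at all
these points. Subtract a constant to make this value zero.

Put $\xi=1/(\lambda-f)$. We claim that $h\,\dd\xi$ is holomorphic. Its only
possible poles are at the following points, where the orders of vanishing
are read off from $\dd h=(\lambda-f)\omega$ and
$\dd\xi=\dd f/(\lambda-f)^2$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 & \ord\dd h & \ord h & \ord\dd\xi\\ \hline
\text{a point of }f^{-1}(\lambda) & \ge1 & \ge2 & -2\\
P_j & \ge-2 & \ge-1 & 1\\
\infty^{(i)} & \ge-k_i & \ge1-k_i & k_i-1
\end{array}
\]
In each row $\ord h+\ord\dd\xi\ge0$, which proves the claim. On the other
hand $\omega=\xi\,\dd h$, so
\[
h\,\dd\xi=\dd(h\xi)-\omega
\]
has zero $a$-periods. By (A), $h\,\dd\xi=0$. Hence $h=0$ and $\omega=0$.
The principal part of $\omega$ at $P_j$ is $c_jx_j^{-2}\dd x_j$, so all the
$c_j$ vanish. Thus $\Phi(\lambda)$ is invertible.

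Finally, $V$ has zero diagonal, so Theorem \ref{thm1} and Liouville's
formula give
\[
\partial_\lambda\log\det\Phi=\frac12\sum_{j=1}^N\frac1{\lambda-\lambda_j},
\qquad
\partial_{\lambda_k}\log\det\Phi=-\frac1{2(\lambda-\lambda_k)} .
\]
This proves (\ref{det}). $\Box$

\medskip
This completes the proof of the main theorem.

\section{Monodromy group of the Fuchsian system}\label{sec:mon}

The description of the monodromy in \cite[Section 4]{KS} can also be
obtained without a normal form for the covering.

Fix a base point $\lambda_0$, and take $H$, $K$, $\Lambda$ as in
(\ref{seq}) with $\lambda=\lambda_0$. Declare the points of
$f^{-1}(\lambda_0)$ to be orthonormal. Then $\Lambda$ is the root lattice
of type $A_{d-1}$, on which the symmetric group $\symm$ acts by permuting
these points.

Join $\lambda_0$ to the points $\lambda_k$ by simple arcs that meet only at
$\lambda_0$. Let $\gamma_k$ be the loop that follows the $k$th arc, goes
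around $\lambda_k$ and returns; these loops generate
$\pi_1(\C\setminus\{\lambda_1,\dots,\lambda_N\},\lambda_0)$. The two lifts
of the $k$th arc that meet at $P_k$ form a path $\Delta_k$, the Lefschetz
thimble. Orient it in either way, and let $r_k=\partial\Delta_k$, which is
a root of $\Lambda$.

\begin{theorem}\label{thm3}
Continuation along $\gamma_k$ takes $\Phi^{(\con)}$ to
$\Phi^{(T_k\con)}$, where
\begin{equation}\label{PL}
T_k\con=\con-\langle\partial\con,r_k\rangle\,\Delta_k .
\end{equation}
In a basis of $H$ that begins with a basis of $K$, the monodromy matrices
are integer matrices
\[
M_k=\begin{pmatrix}I&S_k\\0&\Sigma_k\end{pmatrix},
\]
where $\Sigma_k$ represents the reflection $\sigma_k\in\symm$ of $\Lambda$
in the root $r_k$. The monodromy group is isomorphic to
\[
(K\otimes\Lambda)\rtimes\symm\;\simeq\;\Z^{(2g+m-1)(d-1)}\rtimes\symm .
\]
\end{theorem}
{\it Proof.} Continuation drags each endpoint of $\con$ along the lift of
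$\gamma_k$ that starts there. If $r_k=B-A$, the lifts starting at $A$ and
$B$ are homologous to $\Delta_k$ and $-\Delta_k$, and the other lifts are
contractible loops. This gives (\ref{PL}), and the block form follows from
(\ref{seq}). By Theorem \ref{thm2}, the monodromy group is the group $G$
generated by the $T_k$.

The plane retracts by deformation onto the union of the arcs, and the
retraction lifts to $\surf^\circ$. Contracting the lifts of arcs that do
not end at a point $P_k$, we retract $\surf^\circ$ onto a connected graph
with vertex set $f^{-1}(\lambda_0)$ and edges $\Delta_1,\dots,\Delta_N$.
So the $\Delta_k$ form a basis of $H$. Choose a spanning tree of the graph.
The span of its edges is mapped isomorphically onto $\Lambda$ by
$\partial$, which gives a splitting $H=K\oplus\Lambda$. In this splitting
$\Delta_k=\kappa_k+r_k$, where $\kappa_k=0$ for the edges of the tree and
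the remaining $\kappa_k$ form a basis of $K$.

Let $\symm$ act on $H$ through the summand $\Lambda$, and let the additive
group $K\otimes\Lambda$ act by
$t_{\kappa\otimes r}(\con)=\con+\langle\partial\con,r\rangle\kappa$. Both
actions are faithful, the second is trivial on $H/K$, and
$\sigma\,t_{\kappa\otimes r}\,\sigma^{-1}=t_{\kappa\otimes\sigma r}$. They
therefore embed $(K\otimes\Lambda)\rtimes\symm$ in $\operatorname{Aut}H$.
By (\ref{PL}), $T_k=t_{\kappa_k\otimes r_k}\,\sigma_k$, so $G$ lies in this
subgroup. Conversely, the transpositions given by the edges of the tree lie
in $G$ and generate $\symm$. Hence $G$ contains each
$t_{\kappa_k\otimes r_k}$ and, by conjugation, $t_{\kappa_k\otimes r}$ for
every root $r$. These elements generate $K\otimes\Lambda$. $\Box$

\section{Concluding remarks}\label{sec:rem}

\begin{itemize}
\item For an integer $n\ge1$, replace $\lambda-f$ in (\ref{Phi}) by
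$(\lambda-f)^n/n!$. The computation in Theorem \ref{thm1} then gives
solutions with $q=\frac12-n$, as in \cite[Section 3.2.1]{KS}. They are
linearly independent, because their $(n-1)$st derivatives in $\lambda$ are
the columns of $\Phi$.

\item The normalization of $W$ entered only through (A). The proofs
therefore apply unchanged to the deformed bidifferentials of \cite{Sh1} and
\cite[Section 3.3.1]{KS}. For these, the $a$-cycles are replaced by $g$
fixed complex combinations of cycles for which (A) still holds.
\end{itemize}

\end{document}
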